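\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\w}[1]{\mathbf{#1}}

\title{A non-abelian reciprocity law and local convolution of $\ell$-adic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a formula for the local Langlands correspondence over a local field $F$ of characteristic $p$. The trace of a Frobenius element $\phi$ on an irreducible representation of the Weil group is an $\ell$-adic limit over the finite extensions $L$ fixed by $\phi$. Each term is one value of the corresponding character of the division algebra of degree $[L:F]$, taken at the uniformizer of $L$ with Artin symbol $\phi$. There is no condition on $p$, the dimension or the ramification. We also show that Katz's local convolution is the limit of the ordinary convolution of these characters.
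\end{abstract}

\section{Introduction}

Explicit formulas for local operations on $\ell$-adic sheaves have so far started from representations presented by characters. This is the case for the formulas of Fu \cite{Fu} and Abbes and Saito \cite{AS} for Laumon's local Fourier transform \cite{Lau}. It is also the case for those of Rojas-Le\'on \cite{RL} for Katz's local convolution \cite{Ka}. These apply to $[a]_*(\LL_\psi(f)\otimes\mathcal K)$ and $[b]_*(\LL_\psi(g)\otimes\mathcal K')$, with $\mathcal K,\mathcal K'$ tame, when $p$ is odd and prime to $a$, $b$, $\deg f$, $\deg g$ and $b\deg f+a\deg g$. For an arbitrary wild representation one first needs a substitute for the inducing character.

The natural candidate is the supercuspidal representation given by the local Langlands correspondence \cite{LRS}, but in the wild case the correspondence is itself hard to compute. Bushnell and Henniart reduced the problem, up to tame twists, to representations irreducible on wild inertia \cite{BH1}, and gave a partial description for those of Carayol type \cite{BH2}. Ueda has recently given explicit constructions in dimension four \cite{Ue}. Scholze \cite{Sch} and Li-Huerta \cite{LH} characterize the correspondence by a trace identity, with test functions defined by the cohomology of deformation spaces. In this article we recover Frobenius traces, in every dimension, from character values and abelian class field theory alone.

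Let $k=\mathbb F_q$ have characteristic $p$, possibly $2$, and let $F=k((1/t))$ with $|t|=q$. Let $\bar F$ be an algebraic closure (not only a separable one), $C$ its completion and $W_F$ the Weil group. Representations are smooth and complex. We view them as $\ell$-adic through any isomorphism $\mathbb C\cong\bar{\mathbb Q}_\ell$, $\ell\ne p$, and define half Tate twists by $\sqrt q>0$. A \emph{Frobenius element} is a $\phi\in W_F$ inducing $a\mapsto a^q$ on $\bar k$. Artin maps and trace functions are normalized with this Frobenius. We fix a non-trivial additive character $\psi$ of $k$.

Let $\sigma$ be an irreducible representation of $W_F$ of dimension $d$, corresponding to a supercuspidal representation $\pi$ of $GL_d(F)$. For $n=\mu d$, let $D_n$ be a central division algebra of degree $n$ over $F$. Let $\rho_n(\sigma)$ be the Jacquet--Langlands transfer to $D_n^\times$ of the generalized Steinberg representation $\mathrm{St}_\mu(\pi)$. It is finite dimensional, and its character on regular elements is $(-1)^{n-1}$ times that of $\mathrm{St}_\mu(\pi)$. So it is defined by $\pi$ alone.

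Let $F_\phi\subset\bar F$ be the fixed field of a Frobenius element $\phi$. Every finite extension $L\subset F_\phi$ of $F$ is totally ramified and has a unique uniformizer $\varpi_L$ whose Artin symbol is $\phi$. It embeds in $D_{[L:F]}$, uniquely up to conjugation. ``For large $L$'' will mean for all such $L$ containing a fixed one. A \emph{Puiseux polynomial} is a finite sum $\sum c_\alpha T^\alpha$ with $\alpha\in\mathbb Q$ and $c_\alpha\in\mathbb C$.

\begin{thm}\label{t1}
For every irreducible $\sigma$ and every Frobenius element $\phi$ there is a Puiseux polynomial $P$ with $P(1)=\tr\sigma(\phi)$ such that $\tr\rho_{[L:F]}(\sigma)(\varpi_L)=P(q^{[L:F]})$ for large $L$. In particular, $\ell$-adically for every $\ell\neq p$,
$$\tr\sigma(\phi)=\lim_{L\subset F_\phi}\tr\rho_{[L:F]}(\sigma)(\varpi_L).$$
\end{thm}

The last assertion follows because $[L:F]\to0$ in $\hat{\mathbb Z}$. For $d=1$ the theorem is local class field theory. If $\sigma$ is irreducible on inertia, the formula determines it completely, including its unramified twist. Every other irreducible $\sigma$ is induced from such a representation over an unramified extension.

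For a field $L=k((\varpi))$, let $L_n$ be the set of elements of valuation $-n<0$. If $x\in L_n$, then $t\mapsto x$ makes $L$ an extension of $F$ of degree $n$. When $d\mid n$ we put
$$\Theta_\sigma(x)=\tr\rho_n(\sigma)(\varpi).$$
For example $\Theta_{\LL_\psi}(x)=\psi(\ct x)$, where $\ct$ is the constant term. For a character $\chi$ we have $\Theta_{\chi\otimes\sigma}=\Theta_\chi\Theta_\sigma$. We normalize $dx$ and $d^\times x$ so that $1+\varpi\OO_L$ has volume $1/q$.

If $\sigma,\sigma'$ are totally wild, we write $\sigma*\sigma'$ for $LC^\infty_{(\infty,\infty)}(\sigma,\sigma')$, viewed as a representation of $W_F$. It is the monodromy at infinity of the convolution \cite[Chapter 5]{Ka} of their Katz--Gabber extensions to $\Gm$ \cite{Ka2}.

\begin{thm}\label{t2}
Let $\sigma,\sigma'$ be irreducible of slopes $\lambda,\lambda'>0$, and let $T$ be the circle $|y|=|t|^{\lambda'/(\lambda+\lambda')}$. Then, taking $\varpi=\varpi_L$, we have $\ell$-adically
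$$\tr(\sigma*\sigma')(\phi)=-\lim_{L\subset F_\phi}\int_{T(L)}\Theta_\sigma(y)\,\Theta_{\sigma'}(t/y)\,d^\times y.$$
\end{thm}

The reduction to characters by twists, local Fourier transforms and tame extensions follows an idea of Henniart \cite{He}. The uniformizers $\varpi_L$ go back to Iwasawa and underlie \cite{KS}. Our treatment of tame induction combines the Glauberman correspondence, used by Bushnell and Henniart, with Smith theory, as in \cite{TV}. The passage from integrals to cohomology is modelled on the tame trace formulas of \cite{DL,NS}. The proof is specific to characteristic $p$, and we give no bound on how large $L$ must be.

In sections 2 and 3 we compute the effect on $\Theta_\sigma$ of convolution with $\LL_\psi$ and of Kummer induction. In section 4 we prove a trace formula for wild oscillatory integrals. The theorems are deduced in section 5.

\section{Local convolution with $\LL_\psi$}

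Let $H$ be $W_F$ or $D_n^\times$, with maximal compact subgroup $H^0$. Let $H^1$ be the coset of Frobenius elements or of uniformizers. For irreducible unitary $\alpha,\beta$, taking the trace of a generator on $\mathrm{Hom}_{H^0}(\beta,\alpha)$ gives
\begin{equation}\label{orth}
\operatorname*{mean}_{H^1}\ \tr\alpha\cdot\overline{\tr\beta}=\sum_{\zeta\,:\ \alpha\cong\beta\otimes\zeta^{\deg}}\zeta .
\end{equation}
Call $\alpha$ \emph{totally ramified} if it has no non-trivial unramified self-twist, or equivalently if it is irreducible on $H^0$. In that case its character on $H^1$ determines it. Otherwise that character is zero, and both theorems read $0=0$. So we only consider totally ramified representations. All our identities are homogeneous under unramified twists, so we may assume that $\sigma$ has finite image when convenient.

For $\sigma$ of slope $\lambda>0$ put $\CC\sigma=(\sigma*\LL_\psi)(1/2)$. Up to this twist it is the local Fourier transform $\mathrm{FT}_{(0,\infty)}$ in the variable $1/t$. By \cite[2.4.3]{Lau} it is totally ramified, of dimension $d(1+\lambda)$ and slope $\lambda/(1+\lambda)$. It is unitary if $\sigma$ is, by purity \cite[Theorem 5.1]{Ka}. Comparing conductors shows that $\rho_n(\sigma)$ has level $r=n\lambda$: it is trivial on the unit group $U_D^{r+1}$ and has no $U_D^r$-invariants.

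\begin{proposition}\label{p1}
For $d\mid n$, $r=n\lambda$ and $y\in L_{n+r}$,
$$\Theta_{\CC\sigma}(y)=(-\sqrt q)^{-r-1}\sum_{x\in L_n/U_L^{r+1}}\psi(\ct(y/x))\,\Theta_\sigma(x).$$
\end{proposition}

We use Drinfeld's construction \cite{Dr}. On perfect $k$-algebras $A$, consider the ring $A((\tau^{-1}))$ with $\tau a=a^q\tau$. Let $\mathbb D_n$ be the space of series of degree $n$ with invertible leading coefficient. Let $\mathbb U=\mathbb D_0$, with congruence subgroups $\mathbb U^i$. By Lang's theorem, $\mathbb U$ acts transitively on $\mathbb D_n$ by conjugation. The stabilizer of $\tau^n$ is the unit group of $D_n=\mathbb F_{q^n}((\tau^{-1}))$, where $t=\tau^n$.

Thus equivariant Weil sheaves on $\mathbb D_n$ are representations of $D_n^\times$. At a $k$-point $u\tau^nu^{-1}$, Frobenius acts through $u^{-1}\tau u$. Let $\LL_\rho$ be the sheaf attached to the contragredient of $\rho=\rho_n(\sigma)$. With $\varpi=\tau^{-1}$, its trace function on $\mathbb D_n(k)=L_n$ is $\Theta_\sigma$.

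A polynomial $x\in\mathbb D_n$ defines a Drinfeld module $t\mapsto x$. Under the uniformization of Drinfeld modules by the symmetric space $\Omega\subset\mathbb P^{n-1}$, the torsor $\mathbb U\to\mathbb D_n$ becomes Drinfeld's tower of coverings of $\Omega$ \cite{Dr,Ca}: both classify trivializations of the isocrystal at $\infty$. We will use the following description of its cohomology, due to Boyer \cite{Bo} and transferred to this tower by \cite{FGL} (see \cite{Da2}):
\begin{equation}\label{coh}
H_c^{n-1+i}(\Omega_C,\LL_\rho)\cong\pi_i\otimes\sigma\bigl(-\tfrac{n-\mu}2-i\bigr)\qquad(0\le i<\mu=n/d),
\end{equation}
and the other groups vanish. Here $\pi_i$ is irreducible, with character $(-1)^{n-1+i}\tr\rho$ on regular elliptic elements, and $\pi_{\mu-1}$ is the Speh representation of $\pi$. We normalize the action of $GL_n(F)$ so that no contragredient appears.

For a $k$-linearly independent tuple $v=(v_1,\dots,v_n)$, let $x_v$ be the polynomial in $\tau$ of degree $n$ and constant term $1$ that kills $v$. Let $K_\rho$ be the direct image with compact supports of $\LL_\rho(ax_v)$ under $(a,v)\mapsto a\in\Gm$.

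\begin{lemma}\label{l1}
The monodromy of $K_\rho$ at infinity is non-zero, and all constituents of its cohomology are half-integral Tate twists of $\sigma$.
\end{lemma}

\begin{proof}
Up to a factor $\Gm$, the fibre at $a=t$ is the Drinfeld modular variety of level $t$. Over $C$ this is $\Gamma\backslash\Omega$, where $\Gamma$ is the kernel of $GL_n(k[t])\to GL_n(k)$. Its algebraic and analytic cohomologies agree \cite{Be1,It}. The spectral sequence
$$H_i(\Gamma,H^j_c(\Omega_C,\LL_\rho))\Rightarrow H_c^{j-i}(\Gamma\backslash\Omega_C,\LL_\rho)$$
and (\ref{coh}) give the second claim.

The rows have different weights, so for the first claim it suffices to find a non-zero $\Gamma$-invariant functional on $\pi_{\mu-1}$. The Katz--Gabber extension of $\sigma$ is irreducible and tame at $0$. By \cite{Laf} it corresponds to a cuspidal automorphic representation. The associated Speh representation of $GL_n$ is automorphic \cite{MW}. It is unramified on $\Gm$, of depth zero at $0$, and equal to $\pi_{\mu-1}$ at $\infty$. So $\pi_{\mu-1}$ embeds in the functions on $\Gamma\backslash GL_n(F)$.
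\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
The sheaf $\LL_\rho$ descends to $G_n=\mathbb D_n/\mathbb U^{r+1}$. The map $x\mapsto\xi=x^{-1}$ embeds $G_n$ as an open subset of the affine space with coordinates $\xi_{-n},\dots,\xi_{-n-r}$. This space is dual to the space of all $y=\sum_{i=n}^{n+r}y_i\tau^i$ under $\ct(y\xi)=\sum y_i\xi_{-i}^{q^i}$. Consider the Fourier transform
$$\mathcal G_y=R\Gamma_c\bigl(G_n,\LL_\psi(\ct(yx^{-1}))\otimes\LL_\rho(x)\bigr).$$
It is $\mathbb U$-equivariant, since $\ct(ab)$ and $\ct(ba)$ are Artin--Schreier equivalent. It vanishes where $y_{n+r}=0$. Indeed, the kernel is then constant on the cosets of $\mathbb U^r$, on which $\LL_\rho$ has no cohomology because $\rho^{U_D^r}=0$.

So $\mathcal G$ is extended by zero from the single orbit $G_{n+r}$. The Fourier transform preserves perversity and endomorphisms. Hence
$$\mathcal G=\LL_{\rho'}[-r-1](-\tfrac{r+1}2)$$
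for a totally ramified irreducible $\rho'=\rho_{n+r}(\sigma')$. By Lang's theorem, the mean of a class function over $H^1$ is the mean of the corresponding function on $G_n(k)$. So (\ref{orth}) and Plancherel's formula show that $\rho'$ is unitary. The complex conjugate of Grothendieck's trace formula is now the required identity, with $\sigma'$ in place of $\CC\sigma$.

To identify $\sigma'$, consider the pairs $(y,v)$, where $y$ is a polynomial of degree $n+r$ with constant term $b\neq0$, and $v$ is an independent $n$-tuple in its kernel. Let $K'$ be the direct image with compact supports of $\LL_{\rho'}(y)$ on the $b$-line. The space of pairs is a finite quotient of the one defining $K_{\rho'}$, so $K'$ is a direct summand of $K_{\rho'}$.

We can write uniquely $y=zx_v$ with $z=b+z_1\tau+\dots+z_r\tau^r$. In computing $K'$ from $\mathcal G$ we may allow $z_r=0$, where $\mathcal G$ vanishes. If $x_vx^{-1}=\sum c_i\tau^{-i}$, then
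$$\ct(zx_vx^{-1})=bc_0+\sum_{i=1}^rz_ic_i^{q^i}.$$
Integration over $z_1,\dots,z_r$ forces $c_1=\dots=c_r=0$, that is, $x=ax_v$ in $G_n$ with $a=1/c_0$. Up to shift and Tate twist, $K'$ is therefore $K_\rho*\LL_\psi$.

By stationary phase \cite[2.3.3]{Lau} and Lemma \ref{l1} for $\rho$, a twist of $\CC\sigma$ occurs in $K'$ at infinity. By Lemma \ref{l1} for $\rho'$, $\CC\sigma$ is a half-integral Tate twist of $\sigma'$. Both are unitary, so they are isomorphic.
\end{proof}

\section{Kummer induction}

Let $e$ be a prime not dividing $sp(q-1)$, and let $\sigma$ be totally ramified of slope $s/e$. Its last ramification group acts by $e$ distinct characters, permuted transitively by inertia. By Clifford theory $\sigma$ is induced from a totally ramified representation $\sigma'$ of slope $s$ over $E=F(t^{1/e})$. We identify $E$ with $F$ by $t^{1/e}\mapsto t$ and write $\sigma=[e]_*\sigma'$. A Frobenius element fixes exactly one $e$-th root of $t$. So $\tr\sigma(\phi)=\tr\sigma'(\phi)$ for Frobenius elements $\phi\in W_E$, and $\sigma'$ is unique.

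\begin{lemma}\label{l2}
Let $m$ be an even multiple of $d'=\dim\sigma'$, and suppose that the order of $q$ modulo $e$ is greater than $m$. Then $\Theta_\sigma(z^e)=\Theta_{\sigma'}(z)$ for $z\in L_m$.
\end{lemma}

\begin{proof}
Put $n=em$, $\mu=m/d'$ and $\rho=\rho_n(\sigma)$, of level $r=sm$. Note that $e>m+1$. After an unramified twist, $\rho$ factors through $D_n^\times/t^{\mathbb Z}U_D^{r+1}=N\rtimes\langle\theta\rangle$. Here $\theta=\tau^m$ has order $e$, and $N$, the subgroup of elements of valuation divisible by $e$, has order prime to $e$. The centralizer of $\theta$ is the image of $D_E^\times$, where $D_E$ is the division algebra of degree $m$ over $E=F(\theta)$.

We twist again so that $\rho$ is the canonical extension of $\rho|_N$. Glauberman's theorem \cite[13.6, 13.14]{Is} gives a sign $\epsilon$ and an irreducible representation $\rho'=\rho_m(\sigma'')$ of $D_E^\times$, trivial on $\theta$, such that:
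\begin{itemize}
\item $\tr\rho=\epsilon\tr\rho'$ on the elements of $D_E^\times$ of valuation prime to $e$;
\item $\rho|_{D_E^\times}-\epsilon\rho'$ is $e$ times a virtual representation.
\end{itemize}
Thus $\Theta_\sigma(z^e)=\epsilon\Theta_{\sigma''}(z)$. Since $z\mapsto z^e$ maps $L_m$ onto $L_n$, the representation $\sigma''$ is totally ramified. We must show that $\sigma''\cong\sigma'$ and $\epsilon=1$. In this proof we take $\ell=e$, and congruences are modulo the maximal ideal of $\bar{\mathbb Z}_e$.

Let $g\in GL_n(F)$ have a separable Eisenstein characteristic polynomial. It stabilizes exactly one facet of the building, an alcove. Let $\Omega_g\subset\Omega$ be the inverse image of the open alcove, and put $[\mu]=\sum_{i=0}^{\mu-1}q^{(\mu-1)/2-i}$. Then
\begin{equation}\label{alcove}
\tr\bigl(g\phi\mid R\Gamma_c(\Omega_{g,C},\LL_\rho)\bigr)=\tr\rho(g)\,\tr\sigma(\phi)\,q^{-(n-1)/2}[\mu].
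\end{equation}
To see this, cover $\Omega$ by the inverse images of the open stars of the vertices. This gives a spectral sequence of finitely generated smooth representations of $GL_n(F)/t^{\mathbb Z}$ converging to (\ref{coh}). Its first page is compactly induced from finite dimensional representations of the stabilizers of facets \cite{Da1}. Take the Hattori--Stallings trace of $\phi$, which is additive, and its orbital integral at $g^{-1}$. On the first page only the facets stable under $g$ contribute, which gives the left side. On a representation of finite length this orbital integral computes the character at $g$ \cite[III.4]{SS}, which gives the right side.

Now take $g\in GL_m(E)$ and $\phi\in W_E$. The scalar $t^{1/e}\in GL_m(E)$ acts on $(\Omega_g,\LL_\rho)$ with order $e$ and commutes with $g\phi$. The complement of its fixed locus has cohomology perfect over $\bar{\mathbb F}_e[\mathbb Z/e]$, so it contributes $0$ to the reduction of (\ref{alcove}).

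The fixed locus in $\Omega_C$ consists of $e$ copies of the symmetric space of $GL_m(E)$, and $\phi$ stabilizes just one. Restriction of scalars maps the tower for $E$ to the tower for $F$. So on that copy $\LL_\rho$ is the sheaf attached to $\rho|_{D_E^\times}$, and $\Omega_g$ cuts out the corresponding domain for $E$. Applying (\ref{alcove}) over both fields, with $\mu''=m/\dim\sigma''$, we get
$$\tr\rho(g)\tr\sigma'(\phi)\,q^{-(n-1)/2}[\mu]\equiv\epsilon\tr\rho'(g)\tr\sigma''(\phi)\,q^{-(m-1)/2}[\mu''].$$
The mean of $|\tr\rho'(g)|^2$ over a finite coset of order prime to $e$ is $1$, so we can choose $g$ with $\tr\rho'(g)$ a unit. Also $q^{(n-m)/2}\equiv1$, as $m$ is even. Hence
\begin{equation}\label{cong}
[\mu]\tr\sigma'(\phi)\equiv[\mu'']\tr\sigma''(\phi),
\end{equation}
and $[\mu]$, $[\mu'']$ are units by the hypothesis on $q$.

The characters of $\rho$ and $\rho'$ have values in the field $K$ generated by $\sqrt q$ and the $|N|$-th roots of unity, which is unramified at $e$. The Langlands correspondence commutes with the automorphisms of $\mathbb C$ fixing $\sqrt q$. So the characters of $\sigma'$ and $\sigma''$ also have values in $K$. Their dimensions are less than $e-1$, so their finite images have order prime to $e$. We may therefore average (\ref{cong}) against $\overline{\tr\sigma'}$. By (\ref{orth}), $\sigma''=\sigma'\otimes\zeta^{\deg}$ for a root of unity $\zeta\in K$. Then $\mu''=\mu$ and $\zeta\equiv1$, so $\zeta=1$.

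Finally, $\epsilon\equiv\dim\rho/\dim\rho'$. The formal degree formula (\cite{SZ,BHK}, in the form of \cite[Theorem 3.1]{HII}) reads
$$\dim\rho_n(\sigma)=\frac{q^n-1}{q^\mu-1}\,q^{(\mu^2\mathrm{Sw}(\sigma\otimes\sigma^\vee)+\mu-n)/2}.$$
Mackey's formula gives $\mathrm{Sw}(\sigma\otimes\sigma^\vee)=\mathrm{Sw}(\sigma'\otimes\sigma'^\vee)+(e-1)d'^2s$. Therefore
$$\epsilon\equiv\frac{q^{em}-1}{q^m-1}\,q^{(e-1)m(ms-1)/2}\equiv1.\qedhere$$
\end{proof}

The hypothesis of Lemma \ref{l2} fails as $m$ grows. We remove it by a periodicity argument.

\begin{proposition}\label{p2}
Let $\sigma$ be totally ramified of slope $s/e_0>0$, in lowest terms, and let $d'=\dim\sigma/e_0$. There are $j\geq1$, a prime $e\nmid p(q-1)$ and a totally ramified $\sigma'$ of dimension $d'$ such that $\CC^j\sigma=[e]_*\sigma'$ and
$$\Theta_{\CC^j\sigma}(z^e)=\Theta_{\sigma'}(z)\qquad\text{for all }z\in L_m\text{ with }2d'\mid m.$$
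\end{proposition}

\begin{proof}
The representation $\CC^j\sigma$ has slope $s/e_j$ and dimension $d'e_j$, where $e_j=e_0+js$. When $e_j$ is a prime not dividing $sp(q-1)$, write it as $[e_j]_*\sigma_j'$. For any $j$ put $f_j(z)=\Theta_{\CC^j\sigma}(z^{e_j})$.

Fix a multiple $m$ of $d'$ and let $r=sm$. View $\Theta_{\CC^j\sigma}$ on $L_{e_jm}=\varpi^{-e_jm}\OO_L^\times$ as a function on $\OO_L^\times/U_L^{r+1}$. It is a combination of characters of conductor $r+1\ge2$. By Proposition \ref{p1}, passing from $j$ to $j+1$ multiplies each coefficient by a normalized Gauss sum independent of $j$. By the classical evaluation of Gauss sums of conductor at least $2$, this is a root of unity whose order divides a power of $Q=2p(q-1)$. The exponent of $\OO_L^\times/U_L^{r+1}$ also divides a power of $Q$. So $f_j|_{L_m}$ is periodic in $j$, with a period $Q_m$ that is a power of $Q$.

Let $m_1=2d'$. By Dirichlet's theorem, choose $j\ge 1$ such that $e_j$ is a prime not dividing $sQ$ and Lemma \ref{l2} applies for $m_1$. Given a multiple $m$ of $m_1$, choose $j'\equiv j$ modulo $Q_mQ_{m_1}$ such that $e_{j'}$ is prime and Lemma \ref{l2} applies for $m$. On $L_{m_1}$ we have $\Theta_{\sigma'_j}=f_j=f_{j'}=\Theta_{\sigma'_{j'}}$, so $\sigma'_j\cong\sigma'_{j'}$. On $L_m$ we then have $f_j=f_{j'}=\Theta_{\sigma'_{j'}}=\Theta_{\sigma'_j}$.
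\end{proof}

\section{Stationary phase for chains}

Fix $\phi$. The field $F_\phi$ is perfect with residue field $k$, and $\bar F=F_\phi\bar k$. So every element of $\bar F$ lies in an unramified extension of any large $L$. A $\phi$-stable disc with centre $a\in\bar F$ contains a point of $F_\phi$, namely $\mathrm{Tr}(ca)$ for a constant $c$ of trace one.

We use Berkovich's cohomology \cite{Be1}. Let $Y\subset\mathbb A^N$ be an analytic domain and $\FF$ a rank one local system on it, both defined over large $L$. Put
$$h(Y,\FF)=\tr\bigl(\phi\mid R\Gamma_c(Y_C,\FF)\bigr),\qquad I_L(Y,\FF)=\int_{Y(L)}\tr(\phi\mid\FF_x)\,dx.$$
Call $(Y,\FF)$ \emph{good} if there is a Puiseux polynomial $P$ with $P(1)=h$ and $P(q^{[L:F]})=I_L$ for large $L$. Goodness is preserved by translating or rescaling coordinates over $F_\phi$ and by geometrically constant twists. It is also preserved by taking the product with an open unit disc, which multiplies both $h$ and $I_L$ by $1/q$. All our sheaves will come from generic fibres of smooth schemes over some $\OO_L$.

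\begin{lemma}\label{l3}
(a) Let $Y$ be a product of circles, closed discs and open discs. Then $(Y,\FF)$ is good if $\FF$ is good on each of the finitely many $\phi$-stable open residue polydiscs of $Y$.

(b) Let $Y$ be stable under translation by a closed disc $B$ in one coordinate. If a local system has no cohomology on any geometric orbit of $B$, then it has no compactly supported cohomology on $Y$.
\end{lemma}

\begin{proof}
(a) $Y$ is the tube of a closed subscheme $i:Z\to\mathcal X_s$ of the special fibre of a smooth model. By \cite{Be2}, $R\Gamma_c(Y_C,\FF)=R\Gamma(Z_{\bar k},i^!R\Psi\FF)$, and likewise for the tube of each point of $Z$. The Verdier dual of Grothendieck's trace formula shows that $h(Y,\FF)$ is the sum of the $h$'s of the tubes of the points of $Z(k)$. The same is clear for $I_L$.

(b) Pull the sheaf back by the translation map $Y\times B\to Y$. Projecting to $Y$ shows that the result has no compactly supported cohomology. The automorphism $(y,b)\mapsto(y+b,b)$ identifies this cohomology with that of $Y$.
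\end{proof}

Let $X$ be the open unit polydisc in $N$ variables. Let $A^\circ$ be the henselization of $\OO_{F_\phi}[x_1,\dots,x_N]$ at the origin of the special fibre, and give $A=A^\circ\otimes F_\phi$ the supremum norm on $X$. Fix a faithful character of $\mathbb Z/p^\nu$. A Witt vector $\w a=(a_0,\dots,a_{\nu-1})\in W_\nu(A)$ defines a rank one sheaf $\LL(\w a)$, which depends only on $\w a$ modulo the image of $\mathsf F-1$, where $\mathsf F$ is the Witt Frobenius. Put
$$\|\w a\|=\max_j\|a_j\|^{p^{\nu-1-j}},\qquad\sum_i\partial_i\w a\,dx_i=\sum_ja_j^{p^{\nu-1-j}-1}da_j.$$
The first is an ultrametric norm. The second is a closed form, additive and functorial in $\w a$, with $\partial_i\mathsf F\w a=0$ and $\|\partial_i\w a\|\le\|\w a\|$.

The components of $\w a(x+u)-\w a(x)$ lie in the ideal $(u)$. Those of a second difference lie in $(u)(u')$. Hence
\begin{equation}\label{diff}
\begin{gathered}
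\|\w a(x+u)-\w a(x)\|\le\|\w a\|\,|u|,\\
\|\w a(x+u+u')-\w a(x+u)-\w a(x+u')+\w a(x)\|\le\|\w a\|\,|u|\,|u'|.
\end{gathered}
\end{equation}

A \emph{chain} is a Witt vector of the form
$$\w S=\sum_i\w f_i(x_i)+\sum_i\w g_i(x_i,x_{i+1}),$$
where each \emph{coupling} $\w g_i$ vanishes on both axes and satisfies $\|\w g_i\|=|\partial_i\partial_{i+1}\w g_i(0)|$. Zero couplings are allowed. By (\ref{diff}), the restriction of a chain to an open polydisc of radii $R_i\le1$, recentred and rescaled, is a chain. Its couplings have norms $\|\w g_i\|R_iR_{i+1}$.

\begin{proposition}\label{p3}
If $\w S$ is a chain, then $(X,\LL(\w S))$ is good.
\end{proposition}

We need two lemmas. In one variable $u$, call $\w f$ \emph{reduced} if all exponents in its components are prime to $p$. Call it \emph{clean} if $\|\partial\w f\|=\|\w f\|>1$.

\begin{lemma}\label{l4}
(a) If $\w f$ is reduced, then $\|\w f\|_R=R\|\partial\w f\|_R$ on every disc of radius $R$ about $0$.

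(b) Either $\LL(\w f)$ is geometrically constant, or $\w f$ is equivalent to a clean vector which is the sum of a reduced vector and one of smaller norm.

(c) If $\w f,\w f'$ are geometrically equivalent and have norm at most $M$, where $M>1$, then $\|\partial\w f-\partial\w f'\|\le M^{1/p}$. In particular, a clean vector has minimal norm in its class.

(d) If $|\partial\w f(0)|=\|\w f\|=M>1$, then on $|u|\le1/M$ the sheaf $\LL(\w f)$ is geometrically the Artin--Schreier sheaf of $\partial\w f(0)u$.
\end{lemma}

\begin{proof}
(a) The lowest dominant exponents of the series $f_j^{p^{\nu-1-j}-1}uf_j'$ have distinct $p$-adic valuations, so they cannot cancel.

(b) We have $A^\circ=\bigoplus_{i<p}u^i(A^\circ)^p$. Working one component at a time, we can write $\w f=\w r+\mathsf F\w b$, with $\w r$ reduced and both terms of norm at most $\|\w f\|$. Then $\w f$ is equivalent to $\w r+\w b$. Either this has the required form or its norm is at most $\max(1,\|\w f\|^{1/p})$. If the second case recurs forever, then by (\ref{diff}) the sheaf is geometrically constant on every disc of radius less than $1$.

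(c) If $\w f-\w f'=(\mathsf F-1)\w b$, then $\|\w b\|\le M^{1/p}$ on every smaller closed disc, because $\|\mathsf F\w b\|=\|\w b\|^p$.

(d) On this disc every term of $\w f-\w f(0)$ has absolute value less than $1$, except the linear term of the last component.
\end{proof}

A sheaf as in (d) has no cohomology on the disc. Suppose moreover that the sheaf and the centre are defined over $L$, and that the radius lies in $|L^\times|$. Then the trace function is a multiple of a non-trivial additive character of the residue field, so its integral over the disc is zero.

\begin{lemma}\label{l5}
Let $J$ be a non-empty set of indices, with integers $d_j\ge1$ and a permutation $j\mapsto j'$ such that $d_{j'}=d_j$. Let $a\in X(\bar F)$ and $M,s_0\in|\bar F^\times|$, with $1/M\le s_0<1$. Put
$$R_j(s)=s^{1/(d_j+1)},\qquad B_s=\{x\in X:|x_j-a_j|\le R_j(s)\text{ for }j\in J\}.$$
Suppose that $B_{s_0}$ is $\phi$-stable. Suppose also that for $s_0<s<1$, the sheaf $\FF|_{B_s}$ is geometrically the product of a sheaf independent of $x_J$ and a sheaf $\LL(\w a_s)$, where $\|\w a_s\|_{B_s}\le Ms$ and
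$$R_j(s)\,|\partial_{j'}\w a_s(x)|=Ms\quad\text{whenever }|x_j-a_j|=R_j(s).$$
Then $(X,\FF)$ is good if $\FF$ is good on the $\phi$-stable residue polydiscs of $B_{s_0}$.
\end{lemma}

\begin{proof}
Let $s(x)=\max_j|x_j-a_j|^{d_j+1}$. Stratify the fibre over $s>s_0$ by the set of indices attaining the maximum, and choose one such $j$ on each stratum. The stratum is stable under translation in the direction $j'$ by the closed disc of radius $R_j(s)/Ms=1/(M|x_j-a_j|^{d_j})$. Lemma \ref{l4}(d) applies on each orbit.

By Lemma \ref{l3}(b) the fibres have no compactly supported cohomology. By the Leray spectral sequence of the continuous map $s$, neither has $X\setminus B_{s_0}$. For large $L$, the radius of the orbit through any $L$-point lies in $|L^\times|$, because $a$ is unramified over $L$. So $X\setminus B_{s_0}$ does not contribute to $I_L$ either. Now apply Lemma \ref{l3}(a).
\end{proof}

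\begin{proof}[Proof of Proposition \ref{p3}]
We use induction on $N$, the case $N=0$ being trivial. By Lemma \ref{l4}(b) we may assume that each $\w f_i$ is zero or of the form given there. Let $M$ be the largest norm of the $\w f_i$ and $\w g_i$. If $M\le1$, the sheaf is geometrically constant by Hensel's lemma. So let $M>1$.

\emph{Case 1: $|\partial_i\w S(0)|=M$ for some $i$.} Then $|\partial_i\w S|=M$ on all of $X$. By Lemmas \ref{l4}(d) and \ref{l3}(b), $h=I_L=0$.

\emph{Case 2: Case 1 does not hold, and some coupling $\w g_i$ has norm $M$.} If $|\partial_j^2\w S(0)|=M$ for some $j$, let $J=\{j\}$. Otherwise let $J=\{i,i+1\}$, with $j\mapsto j'$ the transposition. Write $y$ for the variables in $J$ and $x$ for the others. After division by a constant of absolute value $M$, the equations $\partial_y\w S=0$ have a simple zero at the closed point. So they have a unique solution $y^*(x)$ in the maximal ideal of the henselian ring.

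The substitution $y=y^*(x)+v$ preserves $h$ and $I_L$. It gives $\w S=\w S^*(x)+\w Q(x,v)$, where $\w Q$ and $\partial_v\w Q$ vanish at $v=0$. So the last component of $\w Q$ lies in $(v)^2$ and the others lie in $(v)$. On $|v|\le R$ we therefore have $\|\w Q\|\le MR^2$, and $|\partial_{j'}\w Q|=MR$ when $|v_j|=R$. Lemma \ref{l5} applies with $d_j=1$ and $s_0=1/M$. On each residue polydisc of $B_{s_0}$, the sheaf $\LL(\w Q)$ is geometrically constant. By induction, it remains to check that $\w S^*$ is a chain.

Let $x_-,x_+$ be the neighbours of $J$, and let $\w g_\pm$ be their couplings to $J$, of norms $c_\pm$ (zero if there is no neighbour). Put $y_0=y^*(0,0)$, $\delta_-=y^*(x_-,0)-y_0$ and $\delta_+=y^*(0,x_+)-y_0$. Then $\|\delta_\pm\|\le c_\pm/M$. The vector $y_0+\delta_-+\delta_+$ solves the normalized equations up to an error of norm at most $c_-c_+/M^2$. So it differs from $y^*$ by at most that amount.

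Apply (\ref{diff}) to $\w g_-$, to $\w g_+$ and to the terms involving $y$ alone. It shows that their sum at $y^*$ is a function of $x_-$, plus a function of $x_+$, plus a vector of norm at most $c_-c_+/M$. So the new coupling has norm at most $c_-c_+/M$. On the other hand, if $H$ is the Hessian in $y$,
$$\partial_-\partial_+\w S^*=-(\partial_-\partial_y\w g_-)\,H^{-1}\,(\partial_y\partial_+\w g_+).$$
Only the upper right entry of $H^{-1}$ occurs, and it has absolute value $1/M$. So this derivative has absolute value $c_-c_+/M$, and $\w S^*$ is a chain.

\emph{Case 3: Case 1 does not hold, and all couplings have norm less than $M$.} Let $J=\{j:\|\w f_j\|=M\}$. For $j\in J$, let $d_j\geq1$ be the order at $0$ of the reduction of $\partial\w f_j$, normalized to have norm one. For fixed $N$, we use lexicographic induction on $(N-|J|,\sum d_j)$.

First define $B_s$ with centre $0$. Choose $s_1\in|\bar F^\times|$, less than $1$ and close to $1$. By Lemma \ref{l4}(a), the estimates of Lemma \ref{l5} hold for $s\ge s_1$, with $j'=j$ and $\w a_s=\w S-\w S(0)$. We may also assume that $Ms_1$ exceeds $1$, the norms of the couplings and the $\|\w f_i\|$ for $i\notin J$. Finally, we may assume that $\partial_j\w S$ reduces on $B_{s_1}$ to a non-zero multiple of $x_j^{d_j}$.

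Next we choose a better centre. Set the variables outside $J$ equal to zero. On the resulting closed polydisc we may replace $\w S$ by a polynomial vector, since vectors of norm less than $1$ are trivial. For an indeterminate centre $a$, consider $\w S(a+u\,1_j)-\w S(a)$, where $1_j$ is the $j$-th basis vector. Make it reduced, one component at a time, by replacing monomials $cu^{pi}$ by $c^{1/p}u^i$ modulo $\mathsf F-1$. This takes finitely many steps and gives a vector $\w r_j(u)$ with coefficients in $\bar F[a^{1/p^\infty}]$.

In coordinates normalized to $B_{s_1}$, this process changes the derivative by at most $(Ms_1)^{1/p}$. So $\partial\w r_j(0)$, as a function of $a$, has norm $Ms_1$ and reduces to a multiple of $a_j^{d_j}$. In suitable variables $a^{1/p^b}$, these functions define a polynomial map of closed polydiscs whose reduction is finite. The map is then finite and surjective, so they have a common zero, which is algebraic. Fix such a zero $a$. It satisfies $|a_j|<R_j(s_1)$, so recentring at $a$ does not change $B_s$ for $s\ge s_1$. The polynomial $\partial\w r_j$ has $d_j$ zeros in $|u|\le R_j(s_1)$. All lie in the open disc, and one of them is $0$.

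On $B_{s_1}$ the sheaf is now geometrically given by the sum of three kinds of terms: the $\w r_j(x_j-a_j)$, clean or zero vectors $\w f_i^a(x_i)$ for $i\notin J$, and the couplings recentred at $a$. Let $s_0<s_1$ be the largest $s$ at which one of the following happens:
\begin{enumerate}
\item $Ms=1$;
\item a coupling has norm $Ms$ on $B_s$;
\item $\|\w f_i^a\|=Ms$ for some $i\notin J$;
\item some $\partial\w r_j$ has a zero of absolute value $R_j(s)$;
\item $|\phi(a_j)-a_j|=R_j(s)$ for some $j$.
\end{enumerate}
Then $B_{s_0}$ is $\phi$-stable, and by Lemma \ref{l4}(a) the estimates of Lemma \ref{l5} hold for all $s>s_0$. So it suffices to treat the chain obtained by restricting $\w S$ to a $\phi$-stable residue polydisc of $B_{s_0}$.

By Lemma \ref{l4}(c), we can compute its invariants $M',J',d_j'$ from the expression above. In particular $M'\le Ms_0$. If (1) happens, then $M'\le1$. If (2) happens and (1) does not, we are in Case 1 or 2. Otherwise $M'=Ms_0$, $J'\supset J$ and $d_j'\le d_j$. If (3) happens, then $J'\ne J$. If (4) happens, the reduction of $\partial\w r_j$ has degree $d_j$ and at least two distinct zeros, so $d_j'<d_j$. If only (5) happens, our polydisc does not contain $a$, so some $d_j'$ is zero and we are in Case 1. The induction is complete.
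\end{proof}

\section{The reciprocity law and local convolution}

For an analytic function $y$ with $|y|>1$, let $\sigma(y)$ be the pull-back of $\sigma$ by $t\mapsto y$. Suppose that $\sigma$ has slope $\lambda>0$. The geometric description of the ramification filtration \cite[\S1]{Sa} says that $\sigma(y)$ is geometrically constant on discs of radius less than $|y|^{1-\lambda}$. On the closed discs of that \emph{critical radius}, it is a sum of non-trivial linear Artin--Schreier sheaves.

\begin{lemma}\label{l6}
(a) In the notation of Theorem \ref{t2}, $R\Gamma(T_C,\sigma(y)\otimes\sigma'(t/y))=(\sigma*\sigma')[-1]$.

(b) On the circle $|y|=|t|^{1+\lambda}$, the cohomology of $\CC\sigma(y)\otimes\LL_\psi(-y/t)$ is $\sigma[-1](-1/2)$.
\end{lemma}

\begin{proof}
By \cite{Be1}, the right side of (a) is the compactly supported cohomology of $\Gm^{an}$ with coefficients in the product of the Katz--Gabber extensions. By local Fourier inversion \cite[2.4.3]{Lau} and \cite{Be2}, the complex $\sigma[-1](-1/2)$ is the cohomology of the sheaf in (b), extended by zero, on the disc $|1/y|<1$.

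In both cases consider the proper map given by the absolute value of the coordinate. On every circle other than the one stated, one factor is geometrically constant on the critical discs of the other. Here $\LL_\psi(-y/t)$ has critical radius $|t|$, and where $|y|\le1$ a Katz--Gabber extension is constant on discs of radius less than $|y|$. By Lemma \ref{l3}(b), these circles have no cohomology.
\end{proof}

\begin{proposition}\label{p4}
Let $\sigma$ be totally ramified. There are $N\ge0$, characters $\chi_0,\dots,\chi_N$ of $W_F$, positive integers $e_i$ prime to $p$, and rational numbers $c$ and $\gamma_i>0$ with the following property. Put
$$\FF=\bigotimes_{i=0}^N\chi_i(x_i)\otimes\bigotimes_{i=1}^N\LL_\psi(-x_i^{e_i}/x_{i-1}),\qquad Y=\{|x_i|=|x_0|^{\gamma_i},\ 1\le i\le N\}.$$
Then $R\Gamma(Y_C,\FF)=\sigma[-N](-N/2)$ for $x_0=t$. Moreover, for sufficiently divisible $n$ and all $x_0\in L_n$,
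$$\Theta_\sigma(x_0)=(-\sqrt q)^Nq^{cn}\int_{Y(L)}\prod_{i=0}^N\Theta_{\chi_i}(x_i)\prod_{i=1}^N\psi(-\ct(x_i^{e_i}/x_{i-1}))\,d^\times x.$$
\end{proposition}

\begin{proof}
The statement holds for characters, with $N=0$, and is stable under twisting by characters. Suppose that $\CC\sigma=[e]_*\sigma'$, with $e$ prime to $p(q-1)$, and that $\Theta_{\CC\sigma}(z^e)=\Theta_{\sigma'}(z)$ for sufficiently divisible valuations. We allow $e=1$. Invert Proposition \ref{p1} for even $r=n\lambda$, and make the measure-preserving substitution $y=z^e$. This gives
$$\Theta_\sigma(x)=-\sqrt q\,q^{r/2}\int_{L_{(n+r)/e}}\psi(-\ct(z^e/x))\,\Theta_{\sigma'}(z)\,d^\times z.$$
The same substitution in Lemma \ref{l6}(b) expresses $\sigma[-1](-1/2)$ as the cohomology of $\sigma'(z)\otimes\LL_\psi(-z^e/t)$ on the corresponding circle. By Fubini's theorem, base change \cite[4.1.1]{Hu} and the Leray spectral sequence, the statement for $\sigma'$ implies the statement for $\sigma$.

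Now let $d>1$, and twist $\sigma$ so that its slope is minimal. The slope is positive, since tame inertia is abelian. It is not an integer: otherwise the last ramification group would act by a single $W_F$-invariant character, which extends to $W_F$ and could be twisted away. So Proposition \ref{p2} gives $\CC^j\sigma=[e]_*\sigma'$ with $\dim\sigma'<d$. We conclude by induction on $d$, applying the previous paragraph $j$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $x_0=t$ and $L=k((\varpi_L))\subset F_\phi$ in Proposition \ref{p4}. By abelian class field theory the integrand is $\tr(\phi\mid\FF_x)$.

On a $\phi$-stable residue polydisc of $Y$, write $x_i=a_i(1+u_i)$ with $a_i\in F_\phi$. The tame parts of the $\chi_i$ are geometrically constant there. Their wild parts are given by Witt vectors in one variable. Each coupling is an Artin--Schreier term, a constant multiple of
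$$\bigl((1+u_i)^{e_i}-1\bigr)\bigl((1+u_{i-1})^{-1}-1\bigr).$$
Since $p\nmid e_i$, this is $u_{i-1}u_i$ times a unit. So we have a chain. By Proposition \ref{p3} and Lemma \ref{l3}(a), $(Y,\FF)$ is good.

On $Y(L)$, the measures $dx$ and $d^\times x$ differ by a fixed rational power of $q^{[L:F]}$. So $\Theta_\sigma(t)=P(q^{[L:F]})$ for large $L$, where $P$ is a Puiseux polynomial with
$$P(1)=(-\sqrt q)^Nh(Y,\FF)=\tr\sigma(\phi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Proposition \ref{p4} to $\sigma$ with $x_0=y$ and to $\sigma'$ with $x_0'=t/y$, for $y\in T$. We obtain a rank one sheaf $\FF$ on a product of circles $Y$, with coordinates $x_N,\dots,x_1,y,x_1',\dots,x_{N'}'$. In this order only neighbouring variables are coupled, by monomials with exponents prime to $p$. As above, $(Y,\FF)$ is good.

For large $L$, the integral in the theorem is therefore a Puiseux polynomial in $q^{[L:F]}$. Its value at $1$ is
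$$(-\sqrt q)^{N+N'}h(Y,\FF)=\tr\bigl(\phi\mid R\Gamma(T_C,\sigma(y)\otimes\sigma'(t/y))\bigr).$$
By Lemma \ref{l6}(a) this is $-\tr(\sigma*\sigma')(\phi)$.
\end{proof}

Theorem \ref{t1} also gives character identities for tensor products, and for base change to extensions that need not be Galois or tame.

\begin{corollary}
Let $\sigma,\sigma'$ be irreducible and let $E\subset F_\phi$ be finite over $F$. Write $\sigma\otimes\sigma'=\bigoplus_i\alpha_i$ and $\sigma|_{W_E}=\bigoplus_j\beta_j$ as sums of irreducible representations. Then, with $n=[L:F]$ and $m=[L:E]$, the differences
$$\tr\rho_n(\sigma)(\varpi_L)\tr\rho_n(\sigma')(\varpi_L)-\sum_i\tr\rho_n(\alpha_i)(\varpi_L)$$
and
$$\tr\rho_n(\sigma)(\varpi_L)-\sum_j\tr\rho_m(\beta_j)(\varpi_L)$$
tend $\ell$-adically to zero as $L$ increases to $F_\phi$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t1} to each term, over $F$ or over $E$.
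\end{proof}

\end{document}
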